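\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex| #1 |\kern-0.25ex|\kern-0.25ex|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\slim}{s-lim}

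\title[Many-body scattering at mean-field coupling]{Many-body scattering at mean-field coupling, uniformly in the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ quantum particles in $\R^d$, $d\ge3$, with possibly time-dependent pair potentials in weak $L^{d/2}$. We prove that the wave operators are unitary, and that the endpoint Strichartz estimate holds with an $N$-independent constant, as soon as the potentials acting on each single particle have small total norm. This raises the coupling threshold in the Iorio--O'Carroll theorem from order $N^{-2}$ to the optimal order $N^{-1}$. At weak mean-field coupling we also obtain a Lieb--Robinson bound and an Egorov theorem, both of order $1/N$ in operator norm and uniform in time. The proofs rest on a closed system of cubic equations for the unitaries that switch off the interactions of one or two particles.
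\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the scattering theory of $N$ quantum particles in $\R^d$, $d\ge3$, when $N$ is large. The state is a vector in $\cH=L^2(\R^{dN})$, on which we impose no symmetry. It evolves by $i\partial_t\psi_t=H(t)\psi_t$, where
\begin{equation}\label{eq:H}
H(t)=H_0+\sum_{i=1}^N V_i(t,x_i)+\sum_{i<j}V_{ij}(t,x_i-x_j),\qquad H_0=-\sum_{i=1}^N\Delta_i .
\end{equation}
The main example is the \textit{mean-field Hamiltonian}
\begin{equation}\label{eq:HN}
H_N=H_0+\frac1N\sum_{i<j}V(x_i-x_j),
\end{equation}
in which each particle feels a total potential of order one.

Two limits are of interest here. Scattering theory treats $t\to\infty$ for fixed $N$. Mean-field theory treats $N\to\infty$, either for fixed $t$ or for special initial states such as condensates. We prove estimates that are uniform in $t$, in $N$ and in the initial state simultaneously.

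\subsection{First result: Asymptotic completeness at mean-field coupling}
The classical theorem on weakly coupled $N$-body systems is due to Iorio--O'Carroll \cite{IO}; see also \cite[Theorem XIII.27]{RS4}. It builds on Kato's theory of smooth perturbations \cite{Kato}. For sufficiently small pair potentials in $L^{d/2-\delta}\cap L^{d/2+\delta}$, it says that the wave operators
\begin{equation}\label{eq:wave}
\Omega_\pm=\slim_{t\to\pm\infty}U(0,t)e^{-itH_0}
\end{equation}
exist and are unitary, where $U(t,s)$ is the propagator. Thus every solution is asymptotically free.

The proof inverts, by a Neumann series, an operator matrix whose rows and columns are labelled by pairs of particles. Each row has $N(N-1)/2$ entries, so the argument requires
\[
\norm{V_{ij}}\lesssim N^{-2}.
\]
The same restriction appears in Hong's $N$-body Strichartz estimates \cite{Hong}. It misses \eqref{eq:HN} by a factor $N$, and it forces the total potential acting on any one particle to vanish as $N\to\infty$.

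In Theorem \ref{thm:scatt} we replace it by a condition that is \textit{local in the particle labels}:
\begin{equation}\label{eq:introcond}
\max_i\Big(\norm{V_i}+\sum_{j\ne i}\norm{V_{ij}}\Big)\le\eps .
\end{equation}
The norm is that of the scaling-critical space $L^\infty_tL^{d/2,\infty}_x$, and $\eps>0$ depends only on $d$. Under \eqref{eq:introcond} the wave operators are unitary, and the endpoint Strichartz estimate holds in every coordinate $x_i$ and $x_i-x_j$ with a constant independent of $N$. For equal couplings the threshold is of order $N^{-1}$, and this order is optimal.

\subsection{Second result: A Lieb--Robinson bound for all times}
Let $A$ and $B$ be bounded observables that act on disjoint sets $X$ and $Y$ of particles. For bounded $V$, Erd\H{o}s--Schlein \cite{ES} proved a bound of Lieb--Robinson type,
\begin{equation}\label{eq:ES}
\norm{[e^{itH_N}Ae^{-itH_N},B]}\le \frac{|X||Y|}{N}\,Ce^{C\norm{V}_\infty|t|}\norm A\norm B .
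\end{equation}
Since this is a bound in operator norm, it applies to every state. However, it carries no information after times of order $\log N$, and none at all for unbounded $V$.

In Theorem \ref{thm:LR} we show that for $\norm V_{L^{d/2,\infty}}\le\eps$,
\begin{equation}\label{eq:introLR}
\sup_{t\in\R}\,\norm{[e^{itH_N}Ae^{-itH_N},B]}\le \frac{4|X||Y|}{N}\norm A\norm B .
\end{equation}
Hence the influence of one particle on another stays of order $1/N$ forever, however entangled the initial state may be.

The method has two further consequences. Theorem \ref{thm:Coulomb} extends \eqref{eq:ES} to singular potentials of arbitrary strength, including the Coulomb potential. Theorem \ref{thm:Egorov} describes $e^{itH_N}Ae^{-itH_N}$ by the Hartree flow, up to an error $\mathcal O(1/N)$ in operator norm and uniformly in time. In particular, the $N$-body scattering operator converges to the scattering map of the Hartree equation.

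\subsection{Related literature on many-body scattering and mean-field dynamics}
For time-independent potentials with suitable pointwise decay, multichannel asymptotic completeness holds at every coupling by the work of Sigal--Soffer \cite{SS}, Graf \cite{Graf} and Derezi\'nski \cite{Der}. These theorems do not give bounds uniform in $N$. They also do not cover general time-dependent or weak-$L^{d/2}$ potentials. At small coupling, the results of \cite{IO,Hong} have been extended to waveguides by Zhao \cite{Zhao} and to time-dependent potentials by Yajima \cite{Yaj}. In these works all interactions together are treated as a perturbation of $H_0$. To our knowledge, the threshold $N^{-1}$ has not been reached before for a general class of potentials.

For condensed initial states, the convergence of \eqref{eq:HN} to the Hartree dynamics is well understood; see, e.g., \cite{Spohn,RoS,ES}. Dietze--Lee \cite{DL} used dispersion of the condensate to make the rate uniform in time at weak coupling. Egorov-type theorems for observables were proved at fixed times by Fr\"ohlich--Graffi--Schwarz \cite{FGS} and Fr\"ohlich--Knowles--Schwarz \cite{FKS}. The latter paper is close to ours, because it estimates the Dyson series by Kato smoothing and separates tree graphs from graphs with loops. Dyson series that converge uniformly in time are known for fermions with a spatially localized interaction \cite{BM}. There one uses that fermionic fields are bounded.

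Our new ingredient is the following. To estimate the collisions of particles $1$ and $2$, we compare the dynamics with the one in which \textit{only these two particles} are free. The other $N-2$ particles continue to interact, but their propagator is unitary and commutes with every function of $x_1-x_2$. This removes the $\mathcal O(N^2)$ disjoint pairs from Duhamel's formula. Moreover, the unitaries that implement such comparisons satisfy a closed system of cubic equations, \eqref{eq:cavity} below, which can be solved by a convergent power series.

We borrow the name \textit{cavity} from statistical mechanics, where removing one particle at a time leads to the Kirkwood--Salsburg equations \cite{Ruelle}. The dyadic argument for critical potentials is modelled on Keel--Tao \cite{KT}. The sum over paths in Theorem \ref{thm:LR} is of the kind familiar from Lieb--Robinson bounds for spin systems \cite{LR,NS}.

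\subsection{Setup and assumptions}
Let $\cE$ be the collection of subsets of $\{1,\dots,N\}$ with one or two elements. We call them \textit{edges}. Put $x_e=x_i$ for $e=\{i\}$, and $x_e=x_i-x_j$ for $e=\{i,j\}$ with $i<j$. Then
\[
H(t)=H_0+\sum_{e\in\cE}V_e(t,x_e),
\]
where the $V_e:\R\times\R^d\to\R$ are Borel functions. We measure them by
\[
\norm{V}_{d/2,\infty}:=\sup_{t\in\R}\,\sup_{\mu>0}\,\mu\,\big|\{x:|V(t,x)|>\mu\}\big|^{2/d}.
\]
An operator \textit{acts on} $X\subset\{1,\dots,N\}$ if it has the form $A_X\otimes 1$, with $A_X$ an operator on the tensor factors in $X$. It \textit{acts trivially on} $X$ if it acts on the complement of $X$.

Throughout, $d\ge3$, and $\eps>0$ is a small constant that depends only on $d$. It is fixed by \eqref{eq:eps} and by one further smallness requirement in each appendix. Our \textit{weak coupling} assumption is:
\begin{enumerate}[label=$\mathrm{(WC)}$]
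\item\label{WC} There are numbers $g_e\ge\norm{V_e}_{d/2,\infty}$ such that
\begin{equation}\label{eq:rowsum}
\max_{1\le i\le N}\ \sum_{e\ni i}g_e\le\eps .
\end{equation}
\end{enumerate}

\begin{example}\label{ex:mf}
The Hamiltonian \eqref{eq:HN} satisfies \ref{WC} with $g_{\{i,j\}}=\eps/N$ if $\norm V_{d/2,\infty}\le\eps$. This includes all potentials with $|V(x)|\le c|x|^{-2}$, for a constant $c=c(d)>0$.
\end{example}

\begin{example}\label{ex:graph}
Suppose that each particle interacts with at most $D$ others, and that $V_i=0$. Then \ref{WC} holds if $\norm{V_{ij}}_{d/2,\infty}\le\eps/D$, whatever the value of $N$.
\end{example}

Since the potentials may be singular and rough in time, we define the dynamics by truncation. Let $U^{(L)}(t,s)$ be the propagator for the bounded potentials
\begin{equation}\label{eq:trunc}
V_e^{(L)}:=V_e\,\one_{\{|V_e|\le Lg_e\}},\qquad L\in\mathbb N .
\end{equation}

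\subsection{Results}
We begin with the scattering theorem.

\begin{theorem}[Scattering uniformly in $N$]\label{thm:scatt}
Assume \ref{WC}.
\begin{enumerate}[label=(\roman*)]
\item As $L\to\infty$, $U^{(L)}(t,s)$ converges strongly to a strongly continuous unitary propagator $U(t,s)$. For time-independent potentials, $U(t,s)=e^{-i(t-s)H}$, where $H$ is the form sum.
\item Let $\psi\in\cH$, and let $\rho_e(t)$ be the marginal density of $x_e$ under $|U(t,0)\psi|^2dx$. Then
\begin{equation}\label{eq:Str}
\max_{e\in\cE}\int_\R\norm{\rho_e(t)}_{L^{d/(d-2)}(\R^d)}\,dt\le C\norm\psi^2
\end{equation}
with an absolute constant $C$.
\item The wave operators \eqref{eq:wave} exist and are unitary on $\cH$. For time-independent potentials, $H=\Omega_\pm H_0\Omega_\pm^*$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:scatt}. Estimate \eqref{eq:Str} is the endpoint Strichartz estimate in $L^2_tL^{2d/(d-2)}_{x_e}L^2$, where the innermost norm is taken in the remaining variables.

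\begin{remark}[Optimality]
Let $Q$ be the centered ball of volume one, and let $V_{ij}=-g_{\{i,j\}}\one_Q$ and $V_i=0$. Then $\norm{V_{ij}}_{d/2,\infty}=g_{\{i,j\}}$. For a fixed normalized $\varphi\in C_c^\infty(\frac12Q)$,
\[
\langle\varphi^{\otimes N},H\varphi^{\otimes N}\rangle=N\norm{\nabla\varphi}^2-\sum_{i<j}g_{\{i,j\}} .
\]
This is negative once the average over $i$ of the sums in \eqref{eq:rowsum} exceeds $2\norm{\nabla\varphi}^2$. Then $H$ is not unitarily equivalent to $H_0$. So \ref{WC} is sharp up to the value of $\eps$ for every pattern of pair couplings in which these sums are equal. We do not determine the best $\eps$. The restriction $d\ge3$ is also necessary, since in lower dimensions arbitrarily weak attraction binds two particles.
\end{remark}

For the second result, let $G$ be the $N\times N$ matrix with $G_{ii}=0$ and $G_{ij}=g_{\{i,j\}}/(2\eps)$ for $i\neq j$. By \eqref{eq:rowsum}, its row sums are at most $1/2$. We write $\cS=\Omega_+^*\Omega_-$ for the scattering operator.

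\begin{theorem}[Lieb--Robinson bound for all times]\label{thm:LR}
Assume \ref{WC}. Let $A$ and $B$ be bounded operators acting on disjoint sets $X$ and $Y$. Then for all $s,t\in\R$,
\begin{equation}\label{eq:LR}
\norm{[U(t,s)^*AU(t,s),B]}\le4\norm A\norm B\sum_{i\in X}\sum_{j\in Y}\sum_{n\ge1}(G^n)_{ij}.
\end{equation}
The same bound holds with $\cS$ in place of $U(t,s)$.
\end{theorem}

We prove this in Section \ref{sec:LR}. Since $(G^n)_{ij}\le 2^{1-n}\max_{k,l}G_{kl}$, we have
\begin{equation}\label{eq:mfsum}
\sum_{n\ge1}(G^n)_{ij}\le\frac1N\qquad\text{if all } g_{\{k,l\}}\le\frac\eps N .
\end{equation}
Thus \eqref{eq:LR} gives \eqref{eq:introLR} in Example \ref{ex:mf}. In Example \ref{ex:graph} it gives the bound $8|X|2^{-\ell}\norm A\norm B$ for all times, where $\ell$ is the distance between $X$ and $Y$ in the interaction graph.

If exponential growth in time is allowed, no smallness is needed.

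\begin{theorem}[Singular potentials of arbitrary strength]\label{thm:Coulomb}
Let $V,V_0\in L^{d/2}(\R^d)+L^\infty(\R^d)$ be real, and let $H=H_N+\sum_iV_0(x_i)$. There is $C=C(d,V,V_0)$ such that for $A,B$ as in Theorem \ref{thm:LR} and all $N$ and $t$,
\[
\norm{[e^{itH}Ae^{-itH},B]}\le\frac{|X||Y|}{N}\,Ce^{C|t|}\norm A\norm B .
\]
\end{theorem}

This covers attractive and repulsive Coulomb potentials in $\R^3$. It is also proved in Section \ref{sec:LR}.

The last result involves the Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_t\varphi_t=-\Delta\varphi_t+(V*|\varphi_t|^2)\varphi_t,\qquad\varphi_0=\varphi,\quad\norm\varphi_{L^2}=1 .
\end{equation}
For $\norm V_{d/2,\infty}\le\eps$, its solution is global and the limits $\varphi_\pm=\lim_{t\to\pm\infty}e^{-it\Delta}\varphi_t$ exist in $L^2$; see Appendix \ref{app:Hartree}. If $a$ is an operator on $L^2(\R^{dm})$ and $Z$ is a set of $m$ particles, then $a^Z$ denotes $a$ acting on the particles of $Z$, taken in increasing order.

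\begin{theorem}[Egorov theorem uniformly in time]\label{thm:Egorov}
Let $V$ be real, even and time-independent, with $\norm V_{d/2,\infty}\le\eps/8$. Let $A$ act on $X=\{1,\dots,k\}$, with $k\ge1$ and $\norm A\le1$. There are operators $a_\nu(t)$ on $L^2(\R^{d(k+\nu)})$, $\nu\ge0$, independent of $N$, with $\norm{a_\nu(t)}\le C^k2^{-\nu}\nu!$, such that for all $N\ge k$,
\begin{equation}\label{eq:Egorov}
\sup_{t\in\R}\ \Big\lVert e^{itH_N}Ae^{-itH_N}-\sum_{S\subset\{k+1,\dots,N\}}N^{-|S|}\,a_{|S|}(t)^{X\cup S}\Big\rVert\le\frac{C^k}{N}.
\end{equation}
Here $C$ is an absolute constant. The $a_\nu(t)$ represent the Hartree flow, in the sense that for every normalized $\varphi\in L^2(\R^d)$,
\begin{equation}\label{eq:symbol}
\sum_{\nu\ge0}\frac1{\nu!}\langle\varphi^{\otimes(k+\nu)},a_\nu(t)\varphi^{\otimes(k+\nu)}\rangle=\langle\varphi_t^{\otimes k},A\varphi_t^{\otimes k}\rangle .
\end{equation}
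Moreover, the scattering operator of $H_N$ satisfies
\begin{equation}\label{eq:Smatrix}
\big|\langle\cS\varphi_-^{\otimes N},A\,\cS\varphi_-^{\otimes N}\rangle-\langle\varphi_+^{\otimes k},A\varphi_+^{\otimes k}\rangle\big|\le\frac{C^k}{N}.
\end{equation}
\end{theorem}

The proof occupies Section \ref{sec:Egorov}.

\subsection{Organization of the paper}
\textit{Section \ref{sec:free}} introduces the norms we work with and proves a trilinear estimate that involves only the free dynamics. \textit{Section \ref{sec:cavity}} derives the cavity equations and solves them by a power series; all our results come from this expansion. The main theorems are deduced in \textit{Sections \ref{sec:scatt}--\ref{sec:Egorov}}. Two appendices treat the removal of the truncation \eqref{eq:trunc} and the Hartree equation.

\section{Collisions under the free evolution}\label{sec:free}

In this section and the next, we fix $T\in(0,\infty]$ and a bounded interval $I=[0,t_*]$ with $t_*\le T$. All constants in these two sections are absolute. Finite values of $T$ are needed only for Theorem \ref{thm:Coulomb}.

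\subsection{Collision norms}
Let $\cA_T$ be the set of Borel functions $w:\R\times\R^d\to\R$ such that
\[
\big|\{x:|w(t,x)|>\mu\}\big|\le\mu^{-d}\qquad\text{for all $t$ and all $\mu>0$ with $\mu\ge T^{-1/2}$.}
\]
Then $\cA_\infty\subset\cA_T$, and $\norm v_{d/2,\infty}\le1$ if and only if $|v|^{1/2}\in\cA_\infty$. Every $w\in\cA_T$ splits as
\begin{equation}\label{eq:split}
w=w'+w'',\qquad w':=w\one_{\{|w|>T^{-1/2}\}}\in\cA_\infty,\qquad|w''|\le T^{-1/2}.
\end{equation}
An \textit{$r$-set} is a Borel set $E\subset\R\times\R^d$ all of whose time slices $E_t$ have measure at most $r^d$. For such a set, $r^{-1}\one_E\in\cA_\infty$.

For bounded $w$ and $e\in\cE$, define
\[
[w]_e(t):=e^{itH_0}\,w(t,x_e)\,e^{-itH_0}.
\]
The free evolution factorizes over the particles, so $[w]_e(t)$ acts on $e$. For a norm-continuous family $P(t)$, $t\in I$, of bounded operators, put
\[
\norm P_\infty:=\sup_{t\in I}\norm{P(t)},\qquad
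\norm P_e:=\sup_{w,\psi}\Big(\int_I\norm{[w]_e(t)P(t)\psi}^2dt\Big)^{1/2}.
\]
The last supremum runs over bounded $w\in\cA_T$ and unit vectors $\psi\in\cH$. We abbreviate $L^2_t=L^2(I;\cH)$.

\subsection{Dispersive estimates for overlapping edges}

\begin{lemma}\label{lem:disp}
Let $e\cap f\ne\emptyset$, let $E$ be an $r$-set, and let $E'$ be an $r'$-set. Then
\begin{align}
\norm{[\one_E]_e(t)\,[\one_{E'}]_f(s)}&\le\Big(\frac{rr'}{|t-s|}\Big)^{d/2},\label{eq:disp}\\
\int_I\norm{[\one_E]_e(t)\psi}^2dt&\le6r^2\norm\psi^2.\label{eq:restricted}
\end{align}
\end{lemma}

\begin{proof}
1. Put $\tau=t-s$. The left side of \eqref{eq:disp} equals $\norm{\one_{E_t}(x_e)e^{-i\tau H_0}\one_{E'_s}(x_f)}$.

Suppose first that $e\cap f=\{i\}$. The free evolution of the particles in $f\setminus e$ commutes with the left factor, and that of the particles outside $f$ commutes with the right factor. We may therefore replace $e^{-i\tau H_0}$ by $e^{i\tau\Delta_i}$. For fixed values of the other coordinates, the resulting operator on $L^2(\R^d)$ has a kernel bounded by $(4\pi|\tau|)^{-d/2}$. This kernel is supported in a set of measure at most $(rr')^d$. Its Hilbert--Schmidt norm gives \eqref{eq:disp}.

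The remaining case is $e=f=\{i,j\}$. In the coordinates $y=x_i-x_j$ and $z=(x_i+x_j)/2$ we have $\Delta_i+\Delta_j=2\Delta_y+\frac12\Delta_z$. Hence we may replace $e^{-i\tau H_0}$ by $e^{2i\tau\Delta_y}$ and argue in the same way.

2. Let $J:\cH\to L^2_t$ be given by $(J\psi)(t)=[\one_E]_e(t)\psi$. The kernel of $JJ^*$ is $[\one_E]_e(t)[\one_E]_e(s)$. By \eqref{eq:disp} and Young's inequality,
\[
\norm{JJ^*}\le\int_\R\min\{1,(r^2/|\tau|)^{d/2}\}\,d\tau=2r^2\Big(1+\frac2{d-2}\Big)\le6r^2 .\qedhere
\]
\end{proof}

The next lemma allows an arbitrary operator on the other particles between two collisions.

\begin{lemma}\label{lem:retarded}
Let $e\cap f\neq\emptyset$, and let $P(s)$ act trivially on $e$ for all $s\in I$. Suppose that $\norm P_\infty\le M$ and that, for every $r>0$ and every $r$-set $E$,
\begin{equation}\label{eq:Mhyp}
\int_I\norm{[\one_E]_f(s)P(s)\psi}^2ds\le M^2r^2\norm\psi^2,\qquad\psi\in\cH .
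\end{equation}
Then for bounded $a,b\in\cA_\infty$, the operator
\[
(\cR F)(t):=[a]_e(t)\int_0^tP(s)^*[b]_f(s)F(s)\,ds
\]
has norm at most $240M$ on $L^2_t$.
\end{lemma}

\begin{proof}
For $m\in\mathbb Z$, the set $E_m=\{2^{-m}<|a|\le2^{1-m}\}$ is a $2^m$-set. For fixed $t$, the operators $\chi_m(t)=[\one_{E_m}]_e(t)$ are mutually orthogonal projections. Define $\chi_n'(s)$ in the same way from $b$ and $f$. Let $\cR_{mn}$ be the operator with kernel $\one_{s<t}\,\chi_m(t)P(s)^*\chi'_n(s)$. Put
\[
r=2^m,\qquad r'=2^n,\qquad\theta=2^{-|m-n|},\qquad\tau=rr'\theta^{-1/2},
\]
and write $\cR_{mn}=\cR^{\rm far}+\cR^{\rm near}$ according to whether $t-s>\tau$ or $t-s\le\tau$.

1. Since $P(s)^*$ commutes with $\chi_m(t)$, estimate \eqref{eq:disp} applies to the kernel. Thus
\[
\norm{\cR^{\rm far}}\le M(rr')^{d/2}\int_\tau^\infty u^{-d/2}du\le2Mrr'\theta^{(d-2)/4}\le2Mrr'\theta^{1/4}.
\]

2. By the Cauchy--Schwarz inequality,
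\[
\norm{(\cR^{\rm near}F)(t)}^2\le\tau\int_I\norm{\chi_m(t)P(s)^*\chi_n'(s)F(s)}^2ds .
\]
We integrate in $t$ for fixed $s$ and use \eqref{eq:restricted}. This gives $\norm{\cR^{\rm near}}\le\sqrt6Mr\tau^{1/2}$. The same argument for the adjoint, with \eqref{eq:Mhyp} in place of \eqref{eq:restricted}, gives $\norm{\cR^{\rm near}}\le Mr'\tau^{1/2}$. Since $\min\{r,r'\}\tau^{1/2}=rr'\theta^{1/4}$, Steps 1 and 2 yield
\[
\norm{\cR_{mn}}\le5M\,2^{m+n}\,2^{-|m-n|/4}.
\]

3. We have $[a]_e=\sum_m[a]_e\chi_m$ with $\norm{[a]_e\chi_m}\le2^{1-m}$, and similarly for $b$. Hence, for $F,F'\in L^2_t$,
\[
|\langle F',\cR F\rangle|\le20M\sum_{m,n}2^{-|m-n|/4}\norm{\chi_mF'}_{L^2_t}\norm{\chi'_nF}_{L^2_t}.
\]
The claim follows from Schur's test, orthogonality, and $\sum_{k\in\mathbb Z}2^{-|k|/4}<12$.
\end{proof}

\begin{corollary}\label{cor:free}
The constant family $1$ satisfies $\norm 1_e\le K:=36$ for every $e\in\cE$.
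\end{corollary}

\begin{proof}
Split $w$ as in \eqref{eq:split}. The part $w''$ contributes at most $1$, because $|I|\le T$. For $(J\psi)(t)=[w']_e(t)\psi$ we have $JJ^*=\cR+\cR^*$, where $\cR$ is the operator of Lemma \ref{lem:retarded} with $f=e$, $P=1$ and $a=b=w'$. By \eqref{eq:restricted} we may take $M=\sqrt6$. Therefore $\norm J^2\le480\sqrt6<35^2$.
\end{proof}

\subsection{The trilinear estimate}
We combine the two norms into
\[
\tn P_e:=\max\{\norm P_\infty,K^{-1}\norm P_e\},\qquad\text{so that }\tn 1_e=1 .
\]

\begin{proposition}\label{prop:tri}
Let $e\cap f\ne\emptyset$, and let $v$ be bounded and real with $|v|^{1/2}\in\cA_T$. Let $P,Q,Z$ be norm-continuous families such that $P$ acts trivially on $e$ and $Q$ acts trivially on $f$. Then
\[
\Phi(t):=\int_0^tP(s)^*[v]_f(s)Q(s)Z(s)\,ds
\]
satisfies
\[
\tn\Phi_e\le C_0\,\tn P_f\,\norm Q_\infty\,\tn Z_f,\qquad C_0:=242K .
\]
\end{proposition}

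\begin{proof}
Write $v=bc$ with $b=|v|^{1/2}$ and $c=(\sgn v)|v|^{1/2}$. Let $\norm\psi=1$. Since $Q(s)$ commutes with $[c]_f(s)$,
\[
u(t):=\Phi(t)\psi=\int_0^tP(s)^*[b]_f(s)F(s)\,ds,\qquad F(s):=Q(s)[c]_f(s)Z(s)\psi .
\]
Here $\norm F_{L^2_t}\le K\norm Q_\infty\tn Z_f$. Put $M=K\tn P_f$. This number bounds both $\norm P_\infty$ and $\norm P_f$, so \eqref{eq:Mhyp} holds. Pairing $u(t)$ with a unit vector gives
\begin{equation}\label{eq:supu}
\sup_{t\in I}\norm{u(t)}\le M\norm F_{L^2_t}.
\end{equation}

Let $a\in\cA_T$ be bounded. Split $a$ and $b$ as in \eqref{eq:split}, and let $u=u'+u''$ be the decomposition induced by $b=b'+b''$. We use, in turn, Lemma \ref{lem:retarded}, Minkowski's inequality with Corollary \ref{cor:free}, and \eqref{eq:supu}:
\begin{align*}
\norm{[a']_eu'}_{L^2_t}&\le240M\norm F_{L^2_t},\\
\norm{[a']_eu''}_{L^2_t}&\le K\norm P_\infty T^{-1/2}\int_I\norm{F(s)}\,ds\le M\norm F_{L^2_t},\\
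\norm{[a'']_eu}_{L^2_t}&\le\sup_{t\in I}\norm{u(t)}\le M\norm F_{L^2_t}.
\end{align*}
Thus $K^{-1}\norm\Phi_e\le242K\tn P_f\norm Q_\infty\tn Z_f$. By \eqref{eq:supu}, $\norm\Phi_\infty$ obeys the same bound, since $K\le 242$.
\end{proof}

\section{The cavity expansion}\label{sec:cavity}

We now take $V_e=g_ev_e$, where the $v_e$ are fixed bounded real functions with $|v_e|^{1/2}\in\cA_T$. We regard $g=(g_e)\in\R^\cE$ as a variable and expand in it. No estimate will depend on $\sup|v_e|$.

\subsection{Definition of the cavity operators}
The propagator in the interaction picture, $W(t)=e^{itH_0}U(t,0)$, is the unitary solution of
\begin{equation}\label{eq:W}
W(t)=1-i\sum_{f\in\cE}g_f\int_0^t[v_f]_f(s)W(s)\,ds .
\end{equation}
Its Dyson series can be written as $W(t)=\sum_\bn W_\bn(t)g^\bn$, with $\bn\in\mathbb N_0^\cE$. It converges absolutely in norm for every $g$, uniformly on $I$. We view $\bn$ as a multigraph with $|\bn|=\sum_en_e$ edges. We write $\supp\bn$ for the set of particles that belong to one of these edges. The operator $W_\bn(t)$ acts on $\supp\bn$.

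For a power series $\Phi$ in $g$ and a set $S$ of particles, let $\Phi|_S$ be obtained by setting $g_f=0$ for all $f$ that meet $S$. This deletes the terms with $\supp\bn\cap S\ne\emptyset$ and leaves the others unchanged. In particular, $W_S:=W|_S$ describes the system in which the particles of $S$ are free. It is unitary and acts trivially on $S$. The \textit{cavity operators} are the unitaries
\[
\Gamma_S(t):=W_S(t)^*W(t)=\sum_\bn\Gamma_{S,\bn}(t)g^\bn .
\]
Each coefficient $\Gamma_{S,\bn}(t)$ again acts on $\supp\bn$.

We compare them with scalar formal power series $q_e=\sum_\bn q_{e,\bn}g^\bn$, defined by
\begin{equation}\label{eq:q}
q_e=1+C_0\sum_{f:\,f\cap e\ne\emptyset}g_f\,q_f^2\,q_e,\qquad e\in\cE .
\end{equation}
This recursion determines the coefficients order by order, and they are nonnegative. We write $q_i=q_{\{i\}}$, and we require from now on that
\begin{equation}\label{eq:eps}
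\eps\le\frac1{64C_0}.
\end{equation}

\begin{theorem}[Cavity expansion]\label{thm:cavity}
For all $e\in\cE$ and all $\bn$,
\begin{equation}\label{eq:major}
\tn{\Gamma_{e,\bn}}_e\le q_{e,\bn}.
\end{equation}
If $g\ge0$ satisfies \eqref{eq:rowsum}, then the series $q_e(g)$ converge and $q_e(g)\le2$.
\end{theorem}

\subsection{The cavity equations and proof of Theorem \ref{thm:cavity}}
The cavity operators of the edges satisfy a closed system.

\begin{lemma}
For every $e\in\cE$,
\begin{equation}\label{eq:cavity}
\Gamma_e(t)=1-i\sum_{f:\,f\cap e\ne\emptyset}g_f\int_0^t(\Gamma_f|_e)^*\,[v_f]_f\,(\Gamma_e|_f)\,\Gamma_f\ ds ,
\end{equation}
where all factors in the integrand are evaluated at time $s$.
\end{lemma}

\begin{proof}
Differentiate $W_e^*W$ weakly, using \eqref{eq:W}. The edges disjoint from $e$ cancel, so
\[
\Gamma_e(t)=1-i\sum_{f:\,f\cap e\ne\emptyset}g_f\int_0^tW_e^*[v_f]_fW\,ds .
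\]
The unitary $W_{e\cup f}$ commutes with $[v_f]_f$. Hence
\[
W_e^*[v_f]_fW=(W_{e\cup f}^*W_e)^*\,[v_f]_f\,(W_{e\cup f}^*W_f)\,(W_f^*W).
\]
The three expressions in parentheses are $\Gamma_f|_e$, $\Gamma_e|_f$ and $\Gamma_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cavity}]
1. We prove \eqref{eq:major} by induction on $|\bn|$, simultaneously for all $e$. For $\bn=0$ both sides equal $1$. For $\bn\neq0$, compare coefficients in \eqref{eq:cavity}. Then $\Gamma_{e,\bn}(t)$ is a sum of terms
\[
-i\int_0^t\Gamma_{f,\mathbf a}^*\,[v_f]_f\,\Gamma_{e,\mathbf b}\,\Gamma_{f,\mathbf c}\,ds,
\qquad f\cap e\ne\emptyset,\quad g_fg^{\mathbf a+\mathbf b+\mathbf c}=g^\bn ,
\]
restricted to $\supp\mathbf a\cap e=\emptyset$ and $\supp\mathbf b\cap f=\emptyset$. By these restrictions, $\Gamma_{f,\mathbf a}$ acts trivially on $e$ and $\Gamma_{e,\mathbf b}$ acts trivially on $f$. Proposition \ref{prop:tri} and the induction hypothesis bound the $\tn\cdot_e$-norm of the term by $C_0\,q_{f,\mathbf a}q_{e,\mathbf b}q_{f,\mathbf c}$. If we now drop the two restrictions, these numbers add up to $q_{e,\bn}$ by \eqref{eq:q}.

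2. Let $\sigma_n$ be the maximum over $e$ of the partial sums $\sum_{|\bn|\le n}q_{e,\bn}g^\bn$. By \eqref{eq:rowsum} we have $\sum_{f\cap e\ne\emptyset}g_f\le2\eps$. Hence $\sigma_0=1$ and $\sigma_{n+1}\le1+2C_0\eps\sigma_n^3$. By \eqref{eq:eps}, this implies $\sigma_n\le2$ for all $n$.
\end{proof}

\subsection{Expansion of observables}
Let $X=\{i_1,\dots,i_k\}$ and $X_l=\{i_1,\dots,i_l\}$, with $X_0=\emptyset$. Since $\Gamma_{\{i_l\}}|_{X_{l-1}}=W_{X_l}^*W_{X_{l-1}}$, we have the factorization into unitaries
\begin{equation}\label{eq:factor}
\Gamma_X=\big(\Gamma_{\{i_k\}}|_{X_{k-1}}\big)\cdots\big(\Gamma_{\{i_2\}}|_{X_1}\big)\,\Gamma_{\{i_1\}} .
\end{equation}
If $A$ acts on $X$, then so does $A^0(t):=e^{itH_0}Ae^{-itH_0}$. It therefore commutes with $W_X(t)$, and
\begin{equation}\label{eq:Heis}
A(t):=U(t,0)^*AU(t,0)=W(t)^*A^0(t)W(t)=\Gamma_X(t)^*A^0(t)\Gamma_X(t).
\end{equation}

\begin{corollary}\label{cor:obs}
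Let $A$ act on $X$, and write $A(t)=\sum_\bn A_\bn(t)g^\bn$. Then
\begin{equation}\label{eq:obs}
\norm{W_\bn}_\infty\le\Big(\prod_{i=1}^Nq_i\Big)_\bn,\qquad
\norm{A_\bn}_\infty\le\norm A\Big(\prod_{i\in X}q_i^2\Big)_\bn .
\end{equation}
The operator $A_\bn(t)$ acts on $X\cup\supp\bn$. It vanishes unless every connected component of $\bn$ meets $X$. If $g\ge0$ satisfies \eqref{eq:rowsum}, then
\begin{equation}\label{eq:obssum}
\sum_\bn\norm{A_\bn}_\infty\,g^\bn\le4^{|X|}\norm A .
\end{equation}
\end{corollary}

\begin{proof}
The bounds and the support property follow from Theorem \ref{thm:cavity}, \eqref{eq:factor} and \eqref{eq:Heis}, together with $W=\Gamma_{\{1,\dots,N\}}$. By induction in \eqref{eq:q}, $q_{e,\bn}$ vanishes unless $e$ and the edges of $\bn$ form a connected multigraph. Together with \eqref{eq:obs}, this gives the statement about components.
\end{proof}

Our assumptions are invariant under translation and reflection of time, the latter being implemented by complex conjugation. So the estimates of this section also hold from any initial time and in both time directions.

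\section{Strichartz estimates and proof of Theorem \ref{thm:scatt}}\label{sec:scatt}

Assume \ref{WC}. Put $v_e=V_e/g_e$, with $v_e=0$ if $g_e=0$. The truncation \eqref{eq:trunc} replaces $v_e$ by $v_e\one_{\{|v_e|\le L\}}$. Section \ref{sec:cavity} applies to the truncated potentials with $T=\infty$ and any $t_*$. We mark the resulting operators by a superscript $(L)$. The following lemma, proved in Appendix \ref{app:trunc}, concerns a fixed $N$.

\begin{lemma}\label{lem:trunc}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Assume \ref{WC}. For each $\bn$ there are operators $W_\bn(t)$, $0\le t\le\infty$, such that $W_\bn(t)$ and $W_\bn(t)^*$ are strongly continuous on $[0,\infty]$. For $t<\infty$, we have $W^{(L)}_\bn(t)\to W_\bn(t)$ and $W^{(L)}_\bn(t)^*\to W_\bn(t)^*$ strongly.
\item Suppose that the potentials are time-independent and either satisfy \ref{WC}, or lie in $L^{d/2}+L^\infty$ and are truncated with arbitrary $g_e>0$. Then the form sum $H$ is self-adjoint, and $U^{(L)}(t,s)\to e^{-i(t-s)H}$ strongly.
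\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:scatt} assuming Lemma \ref{lem:trunc}]
1. By \eqref{eq:obs}, the series $\sum_\bn W_\bn^{(L)}(t)g^\bn$ is dominated termwise by a series with sum at most $2^N$, independently of $L$ and $t$. Define $W(t)=\sum_\bn W_\bn(t)g^\bn$ for $0\le t\le\infty$.

By dominated convergence, $W^{(L)}(t)\to W(t)$ and $W^{(L)}(t)^*\to W(t)^*$ strongly for $t<\infty$. Hence $W(t)$ is unitary. For the same reason, $W$ and $W^*$ are strongly continuous on $[0,\infty]$, so $W(\infty)$ is unitary as well. Negative times are treated in the same way. This proves (i) and (iii), with
\[
U(t,s)=e^{-itH_0}W(t)W(s)^*e^{isH_0},\qquad\Omega_\pm=W(\pm\infty)^* .
\]
The claims for time-independent potentials follow from Lemma \ref{lem:trunc}(b) and the intertwining property of wave operators.

2. Let $w\in\cA_\infty$ be bounded. The unitary $W^{(L)}_e(t)$ commutes with $[w]_e(t)$. Therefore
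\[
\norm{w(t,x_e)U^{(L)}(t,0)\psi}=\norm{[w]_e(t)\Gamma^{(L)}_e(t)\psi}.
\]
By Theorem \ref{thm:cavity}, $\norm{\Gamma^{(L)}_e}_e\le2K$ for every $t_*$. Adding the two half-lines gives
\begin{equation}\label{eq:smooth}
\int_\R\norm{w(t,x_e)U^{(L)}(t,0)\psi}^2dt\le8K^2\norm\psi^2 .
\end{equation}
By Fatou's lemma, this also holds for $U$. By monotone convergence, it extends to unbounded $w\in\cA_\infty$.

Let $p=d/(d-2)$ and $\rho^k=\min\{\rho_e,k\}$, so that $\rho^k(t)\in L^p$. Choose $w(t)=(\rho^k(t)/\norm{\rho^k(t)}_p)^{(p-1)/2}$, where we may assume $\psi\ne0$. Then $\norm{w(t)}_{L^d}=1$, hence $w\in\cA_\infty$, and $\int w(t)^2\rho_e(t)\ge\norm{\rho^k(t)}_p$. Letting $k\to\infty$ proves (ii).
\end{proof}

\begin{remark}
The limit $U$ solves the Schr\"odinger equation in Duhamel form: for $\phi,\psi\in\cH$,
\[
\langle\phi,W(t)\psi\rangle=\langle\phi,\psi\rangle-i\sum_e\int_0^t\big\langle|V_e|^{1/2}e^{-isH_0}\phi,\ (\sgn V_e)|V_e|^{1/2}U(s,0)\psi\big\rangle ds .
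\]
Indeed, in the truncated identity we can place the cutoff on the left entry, which then converges in $L^2_t$. The right entry is bounded in $L^2_t$ by \eqref{eq:smooth} and converges weakly.
\end{remark}

\section{Commutator bounds and proofs of Theorems \ref{thm:LR} and \ref{thm:Coulomb}}\label{sec:LR}

The influence of a set $Y$ of particles is carried by the multigraphs that touch $Y$. We first bound their total weight in the scalar series.

\begin{lemma}\label{lem:infl}
Let $g\ge0$ satisfy \eqref{eq:rowsum}, and let $i\notin Y$. Then
\[
q_i(g)-(q_i|_Y)(g)\le\sum_{j\in Y}\sum_{n\ge1}(G^n)_{ij}.
\]
\end{lemma}

\begin{proof}
Put $\delta_e=q_e(g)-(q_e|_Y)(g)\ge0$. Let $\tilde\delta_f=1$ if $f$ meets $Y$, and $\tilde\delta_f=\delta_f$ otherwise. Subtract from \eqref{eq:q} its restriction $|_Y$ and use $q_e\le2$. This gives
\[
\delta_e\le C_0\sum_{f:\,f\cap e\ne\emptyset}g_f\,(8\tilde\delta_f+4\delta_e).
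\]
The coefficient of $\delta_e$ on the right is at most $8C_0\eps\le\frac12$. Hence
\[
\delta_e\le\sum_{k\in e}\alpha_k,\qquad\alpha_k:=16C_0\sum_{f\ni k}g_f\tilde\delta_f .
\]
Let $\beta_k=1$ for $k\in Y$ and $\beta_k=\alpha_k$ for $k\notin Y$. Then $\tilde\delta_f\le\sum_{l\in f}\beta_l$ for every $f$. For $k\notin Y$, we obtain from \eqref{eq:eps} that
\[
\beta_k\le16C_0\eps\,\beta_k+32C_0\eps\,(G\beta)_k\le\tfrac14\beta_k+\tfrac12(G\beta)_k .
\]
Thus $\beta\le\one_Y+G\beta$ componentwise. The row sums of $G$ are at most $\frac12$, so iteration gives $\beta\le\sum_{n\ge0}G^n\one_Y$. Finally, $\delta_{\{i\}}\le\beta_i$ and $\one_Y(i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
Norm bounds survive strong limits. We may therefore assume that the potentials are bounded, and also that $s=0\le t$. The operator $A(t)|_Y$ acts trivially on $Y$, so it commutes with $B$. By \eqref{eq:Heis} and unitarity,
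\[
\norm{[A(t),B]}\le2\norm B\,\norm{A(t)-A(t)|_Y}\le4\norm A\norm B\,\norm{\Gamma_X(t)-\Gamma_X(t)|_Y}.
\]
By \eqref{eq:factor}, both $\Gamma_X$ and $\Gamma_X|_Y$ are products of $|X|$ unitaries. The difference of the two factors belonging to $i\in X$ is a sum of terms $\Gamma_{\{i\},\bn}g^\bn$ with $\supp\bn\cap Y\ne\emptyset$. Hence \eqref{eq:major} gives
\[
\norm{\Gamma_X(t)-\Gamma_X(t)|_Y}\le\sum_{i\in X}\big(q_i(g)-(q_i|_Y)(g)\big).
\]
Lemma \ref{lem:infl} now yields \eqref{eq:LR}.

The free evolution preserves norms and the sets on which operators act. So \eqref{eq:LR} also holds with $e^{itH_0}U(t,s)e^{-isH_0}=W(t)W(s)^*$ in place of $U(t,s)$. As $t\to\infty$ and $s\to-\infty$, this operator and its adjoint converge strongly to $\cS$ and $\cS^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Coulomb}}
We use the expansion on short time intervals and then iterate.

1. Take $g_{\{i\}}=\eps/2$ and $g_{\{i,j\}}=\eps/(2N)$. Then \eqref{eq:rowsum} holds, and each $v_e=V_e/g_e$ equals $2V_0/\eps$ or $2V/\eps$. For $v\in L^{d/2}+L^\infty$ we have $\mu^{d/2}|\{|v|>\mu\}|\to0$ as $\mu\to\infty$. Hence $|v_e|^{1/2}\in\cA_T$ for some $T=T(d,V,V_0)>0$. Truncation preserves this property. By Lemma \ref{lem:trunc}(b), we may thus assume that the potentials are bounded.

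2. For a bounded operator $O$, let
\[
\iota_k(O):=\sup\{\norm{[O,B]}:\ B\text{ acts on }\{k\},\ \norm B\le1\}.
\]
We use the following result of Nachtergaele--Scholz--Werner \cite{NSW}, valid for tensor products of arbitrary Hilbert spaces. If $\norm{[O,1\otimes B]}\le\eta\norm B$ for all bounded $B$, then $\norm{O-O'\otimes1}\le\eta$ for some bounded $O'$.

Let $\mathbb E_k$ be the partial expectation in a fixed unit vector of the $k$-th tensor factor. The $\mathbb E_k$ are commuting contractions, and $\mathbb E_k$ fixes the operators that act trivially on $\{k\}$. So $\norm{O-\mathbb E_kO}\le2\iota_k(O)$. Comparing $O$ with $(\prod_{k\in S}\mathbb E_k)O$, we find
\begin{equation}\label{eq:iota}
\norm{[O,B]}\le4\norm B\sum_{k\in S}\iota_k(O)\qquad\text{if $B$ acts on $S$.}
\end{equation}

3. Let $|\tau|\le T$, and let $B$ act on $\{j\}$ with $\norm B\le1$. Then $\norm{[O(\tau),B]}=\norm{[O,B(-\tau)]}$. Expand $B(-\tau)$ by Corollary \ref{cor:obs}. The norms of all terms add up to at most $4$. For $k\ne j$, the norms of the terms with $k\in\supp\bn$ add up to at most
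\[
q_j^2-(q_j|_{\{k\}})^2\le4\,(q_j-q_j|_{\{k\}})\le\frac4N,
\]
by Lemma \ref{lem:infl} and \eqref{eq:mfsum}. Applying \eqref{eq:iota} to each term gives
\[
\iota_j(O(\tau))\le16\,\iota_j(O)+\frac{16}N\sum_{k=1}^N\iota_k(O).
\]
In vector form this reads $\iota(O(\tau))\le16(1+\Pi)\iota(O)$, where $\Pi$ is the projection with all entries $1/N$.

4. Divide $t$ into $n=\lceil|t|/T\rceil$ steps. We have $\iota(A)\le2\norm A\one_X$ and $(1+\Pi)^n=1+(2^n-1)\Pi$. Therefore
\[
\iota_j(A(t))\le2\cdot32^n\,\frac{|X|}{N}\norm A,\qquad j\notin X .
\]
Estimate \eqref{eq:iota} with $S=Y$ completes the proof.\qed

\section{The mean-field limit and proof of Theorem \ref{thm:Egorov}}\label{sec:Egorov}

Put $\lambda=\eps/8$. We use the expansion with $v_{\{i,j\}}=V/\lambda$ and $g_{\{i,j\}}=\lambda/N$, and without one-element edges. By Lemma \ref{lem:trunc}(a) and \eqref{eq:Heis}, each $A_\bn^{(L)}(t)$ converges strongly as $L\to\infty$. So Corollary \ref{cor:obs} remains valid without truncation. The coefficient $A_\bn(t)$ involves only the particles in $X\cup\supp\bn$. As an operator on these particles, it does not depend on $N$.

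1. \textit{Sorting the multigraphs.} Let $A_{\nu,n}(t)$ be the sum of the $A_\bn(t)$ with $|\bn|=n$ and $\supp\bn\setminus X=\{k+1,\dots,k+\nu\}$. Every component of a contributing multigraph meets $X$. Hence $A_{\nu,n}=0$ unless $n\ge\nu$. Apply \eqref{eq:obssum} to a system of $k+\nu$ particles in which all pair couplings equal $\eps/(k+\nu)$. This gives
\begin{equation}\label{eq:Anun}
\lambda^n\norm{A_{\nu,n}(t)}\le4^k\,8^{-n}(k+\nu)^n .
\end{equation}
All pairs carry the same potential, so
\begin{equation}\label{eq:sorted}
e^{itH_N}Ae^{-itH_N}=\sum_{S\subset\{k+1,\dots,N\}}\ \sum_{n\ge|S|}\Big(\frac\lambda N\Big)^nA_{|S|,n}(t)^{X\cup S}.
\end{equation}
Define $a_\nu(t):=\lambda^\nu A_{\nu,\nu}(t)$. Since $(k+\nu)^\nu\le\nu!\,3^{k+\nu}$, estimate \eqref{eq:Anun} gives $\norm{a_\nu(t)}\le12^k2^{-\nu}\nu!$.

2. \textit{The terms with $n>|S|$.} Let $\nu\le N-k$. There are at most $N^\nu/\nu!$ sets $S$ of size $\nu$. By \eqref{eq:Anun}, their total contribution to \eqref{eq:sorted} at a fixed order $n>\nu$ has norm at most
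\[
4^k8^{-n}\,\frac{(k+\nu)^\nu}{\nu!}\Big(\frac{k+\nu}N\Big)^{n-\nu}\le12^k\Big(\frac38\Big)^n\frac{k+n}N .
\]
Summing over $0\le\nu<n$ and $n\ge1$ proves \eqref{eq:Egorov}.

3. \textit{Identification of the limit.} Denote the left side of \eqref{eq:symbol} by $\mathfrak a_t(\varphi)$. We have
\[
0\le1-\nu!\binom{N-k}{\nu}N^{-\nu}\le\frac{\nu(k+\nu)}N .
\]
So \eqref{eq:Egorov} and the bound on $a_\nu(t)$ imply
\begin{equation}\label{eq:prod}
\big|\langle\varphi^{\otimes N},e^{itH_N}Ae^{-itH_N}\varphi^{\otimes N}\rangle-\mathfrak a_t(\varphi)\big|\le\frac{C^k}N .
\end{equation}
For bounded even $V$, normalized $\varphi\in L^2$ and fixed $t$, the expectation in \eqref{eq:prod} converges to $\langle\varphi_t^{\otimes k},A\varphi_t^{\otimes k}\rangle$ as $N\to\infty$. This is the classical mean-field limit \cite{Spohn,ES}. Hence \eqref{eq:symbol} holds for the truncated potential $V\one_{\{|V|\le\lambda L\}}$.

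Now let $L\to\infty$. The left side of \eqref{eq:symbol} converges because $a_\nu^{(L)}(t)\to a_\nu(t)$ strongly, with the summable bound of Step 1. The right side converges by Lemma \ref{lem:Hartree}. This proves \eqref{eq:symbol}.

4. \textit{The scattering operator.} Apply \eqref{eq:prod} and \eqref{eq:symbol} with initial datum $\varphi_s$, time $t-s$ and observable $e^{-itH_0}Ae^{itH_0}$. It follows that the expectations of $A$ in the vectors
\[
W(t)W(s)^*(e^{-is\Delta}\varphi_s)^{\otimes N}\qquad\text{and}\qquad(e^{-it\Delta}\varphi_t)^{\otimes k}
\]
differ by at most $C^k/N$. Letting $t\to\infty$ and $s\to-\infty$ at fixed $N$ gives \eqref{eq:Smatrix}.\qed

\appendix

\section{Proof of Lemma \ref{lem:trunc}}\label{app:trunc}

\textbf{Proof of (a).} Write $v_f\one_{\{|v_f|\le L\}}=b_f^Lc_f^L$ as in the proof of Proposition \ref{prop:tri}. With $\mathcal K=L^2((0,\infty);\cH)$, define $J^L_f,\tilde J^L_f:\cH\to\mathcal K$ and $\cR^L_{ef}:\mathcal K\to\mathcal K$ by
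\begin{gather*}
(J_f^L\psi)(t)=[c_f^L]_f(t)\psi,\qquad(\tilde J_f^L\psi)(t)=[b_f^L]_f(t)\psi,\\
(\cR^L_{ef}F)(t)=[c_e^L]_e(t)\int_0^t[b_f^L]_f(s)F(s)\,ds .
\end{gather*}
These operators are bounded uniformly in $L$. For $J^L_f$ and $\tilde J^L_f$ this follows from Corollary \ref{cor:free}, and for $\cR^L_{ef}$ with $e\cap f\ne\emptyset$ from Lemma \ref{lem:retarded}, on letting $t_*\to\infty$. If $e\cap f=\emptyset$, the two factors commute. As in \cite{IO}, the Cauchy--Schwarz inequality in $(t,s)$ then gives
\[
|\langle F',\cR_{ef}^LF\rangle|\le\iint\big|\big\langle[b_f^L]_f(s)F'(t),[c_e^L]_e(t)F(s)\big\rangle\big|\,ds\,dt\le K^2\norm{F'}_{\mathcal K}\norm F_{\mathcal K}.
\]

Let $\pi_f^L$ be the orthogonal projection on $\mathcal K$ given by multiplication by $[\one_{\{|v_f|\le L\}}]_f(t)$. Then $\pi_f^L\to1$ strongly. For $L\le L'$ we have
\[
J_f^L=\pi_f^LJ_f^{L'},\qquad\tilde J_f^L=\pi_f^L\tilde J_f^{L'},\qquad\cR_{ef}^L=\pi_e^L\cR_{ef}^{L'}\pi_f^L .
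\]
These identities remain true if the operators with index $L'$ are replaced by weak limit points $J_f,\tilde J_f,\cR_{ef}$. Consequently $J^L_f,\tilde J^L_f,\cR^L_{ef}$ and their adjoints converge strongly.

For $|\bn|=n\ge1$, the Dyson series gives
\[
W_\bn^{(L)}(t)=(-i)^n\sum(\tilde J_{f_n}^L)^*\,\one_{[0,t]}\,\cR^L_{f_nf_{n-1}}\cdots\cR^L_{f_2f_1}J^L_{f_1}.
\]
The finite sum runs over the sequences $(f_1,\dots,f_n)$ in which each edge $f$ occurs $n_f$ times. Define $W_\bn(t)$, $0\le t\le\infty$, by the same formula without $L$. The stated convergence follows. Strong continuity on $[0,\infty]$ holds because $t$ enters only through the projection $\one_{[0,t]}$ on $\mathcal K$.

\medskip
\textbf{Proof of (b).} Rearrangement \cite{LL} and Hardy's inequality give $|V|\le C_d\norm V_{d/2,\infty}(-\Delta)$ as forms on $\R^d$. Apply this to each $V_e$ in the variable of one particle of $e$. Under \ref{WC}, we get $\sum_e|V_e|\le C_d\eps H_0$. We require $C_d\eps\le\frac12$. Potentials in $L^{d/2}+L^\infty$ are infinitesimally form bounded.

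In both cases, $\sum_e|V_e|\le\frac12(H_0+\mu)$ for some $\mu>0$. So the form sum $H$ is self-adjoint. With $D_e=|V_e|^{1/2}(H_0+\mu)^{-1/2}$, the truncated Hamiltonians satisfy
\[
(H^{(L)}+\mu)^{-1}=(H_0+\mu)^{-1/2}\Big(1+\sum_eD_e^*\,(\sgn V_e^{(L)})\,D_e\Big)^{-1}(H_0+\mu)^{-1/2},
\]
and the same formula without $L$ holds for $H$. The sum over $e$ has norm at most $\frac12$ and converges strongly. Hence $H^{(L)}\to H$ in the strong resolvent sense, which implies strong convergence of the unitary groups.\qed

\section{Scattering for the Hartree equation}\label{app:Hartree}

We recall the standard small-data argument, in order to record its stability under truncation.

\begin{lemma}\label{lem:Hartree}
Let $\norm V_{d/2,\infty}\le\eps$ and $\frac1r=\frac12-\frac2{3d}$. If $\eps=\eps(d)$ is small enough, then \eqref{eq:Hartree} has a unique solution in $C(\R;L^2)\cap L^3(\R;L^r)$, and the limits $\varphi_\pm$ exist in $L^2$. The solutions for the potentials $V\one_{\{|V|\le L\}}$ converge to it in $L^\infty(\R;L^2)$ as $L\to\infty$.
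\end{lemma}

\begin{proof}
The pair $(3,r)$ is Schr\"odinger admissible. By the Strichartz estimates \cite{KT}, a solution of $(i\partial_t+\Delta)u=F$ satisfies
\[
\norm u_{L^\infty L^2}+\norm u_{L^3L^r}\le C_d\big(\norm{u(0)}_{L^2}+\norm F_{L^1L^2}\big).
\]
By the weak Young inequality \cite{LL}, convolution with $|V|$ maps $L^{r/2}$ to $L^{3d/2}$. H\"older's inequality then gives
\begin{equation}\label{eq:cubic}
\big\lVert(|V|*|u_1u_2|)\,u_3\big\rVert_{L^1L^2}\le C_d\,\eps\prod_{j=1}^3\norm{u_j}_{L^3L^r}.
\end{equation}
For small $\eps$, the Duhamel map is therefore a contraction with constant $\frac12$ on a fixed ball of $L^3L^r$. This holds for $V$ and for all its truncations. The same estimate on short intervals gives uniqueness. The nonlinearity lies in $L^1L^2$, so $\varphi_\pm$ exist.

Finally, the distance between the truncated and the untruncated solution in $L^\infty L^2\cap L^3L^r$ is at most
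\[
C_d\big\lVert\big((|V|\one_{\{|V|>L\}})*|\varphi_t|^2\big)\varphi_t\big\rVert_{L^1L^2}.
\]
This tends to zero by \eqref{eq:cubic} and dominated convergence.
\end{proof}

\end{document}
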